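\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\e}{\mathrm e}

\begin{document}
\title[Expansion and attraction for singular SDEs]{Expansion and attraction for singular SDEs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Ling and Scheutzow on the flow of a stochastic differential equation with singular drift and non-degenerate noise: bounded sets spread at most linearly, a strong outward drift makes large balls expand linearly, and a strong inward drift produces a pullback attractor. After a rescaling, all three statements follow from estimates on finitely many trajectories. The bound on the expansion rate improves the original one. The threshold for the drift is explicit and contains one more term than the original formula, and an example shows that this term cannot be dropped.

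\medskip
\noindent\textbf{AMS 2020 Mathematics Subject Classification:} 60H10, 60H50, 37H30.

\noindent\textbf{Keywords:} stochastic flow, pullback attractor, singular drift, scaling, Zvonkin transformation.
\end{abstract}
\maketitle

\section{Introduction}

Non-degenerate noise allows the stochastic differential equation (SDE)
\begin{equation}\label{sde}
\mathrm dX_t=b(X_t)\dd t+\sigma(X_t)\dd W_t,\qquad X_s=x\in\R^d,\quad t\ge s,
\end{equation}
to be well posed when $b$ and $\nabla\sigma$ only satisfy local integrability conditions \cite{KR,XXZZ}. Here $d\ge1$ and $W$ is a $d$-dimensional Brownian motion. The solutions then form a flow and a random dynamical system (RDS) \cite{LSV}, and one can ask how this flow moves whole sets over long times.

For Lipschitz coefficients, bounded sets spread at most linearly \cite{CSS,S09}. Dimitroff and Scheutzow \cite{DS} showed that a sufficiently strong radial drift forces linear expansion or yields an attractor, according to its sign. Ling and Scheutzow \cite{LS} extended both results to singular coefficients, and theirs is the only proof that we know of. We give a simpler one. All statement numbers and formulas attributed to \cite{LS} are those of the arXiv version of November 2022; we make no claim about the journal version.

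First we prove the linear bound \cite[Theorems 2.9 and 5.4]{LS}. We rescale space and time until $b$ and $\nabla\sigma$ are small. The dependence of the rate on their norms then comes from undoing the scaling and need not be followed through the proof. One elliptic equation, solved by a geometric series, gives both Krylov's estimate and the Zvonkin transformation. One moment of the two-point motion shows that, up to time $n$, every trajectory from the ball of radius $n^2$ stays close to one of $\e^{\Lambda n}$ reference trajectories. A union bound finishes the proof. Girsanov's theorem, the stochastic Gronwall lemma and large deviation rate functions are not needed.

Secondly we prove the theorem on expansion and attraction \cite[Theorem 2.12]{LS}. The reference trajectories yield a pathwise bound on the radial motion which holds for all those starting points and all pairs of times at once. Both halves of the theorem follow by looking at the time at which a trajectory crosses a cone. This replaces the seven-part Lemma 6.1 of \cite{LS}, the one-point estimates it takes from \cite{DS}, the iteration over growing balls, and the chaining over initial times.

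One statement of \cite{LS} has to be corrected. The value given for the threshold in \cite[Theorems 6.2 and 6.3]{LS} is too small in general when $d\ge2$ (Example \ref{ex:counter}). We recover that value when $d=1$ or $\sigma$ is constant. Otherwise we add one explicit term.

The tools are classical. The transformation is due to Zvonkin and Veretennikov \cite{Zv,Ve}, and its combination with maximal functions and the estimates of Krylov and Khasminskii follows \cite{Zh,XXZZ,LS}. Covering by exponentially small cubes is the method of \cite{S09,DS,LS}. The dyadic telescoping in Lemma \ref{lem:noise} is the one familiar from Young integration \cite{Yo}. Example \ref{ex:counter} uses the mechanism behind the lower bounds in \cite{CSS,SS}. A planar example of Scheutzow with the same message, for flows of Kunita type, is reported in \cite[Section 3]{DS}.

\subsection*{Structure of the paper}
Section \ref{s:main} states the results and lists what we quote. Section \ref{s:net} reduces a ball to finitely many trajectories. Section \ref{s:kry} contains the rescaling and Krylov's estimate. The two theorems are proved in Sections \ref{s:disp} and \ref{s:attr}. Appendix \ref{a:pde} solves the elliptic equation. Appendix \ref{a:ex} verifies Example \ref{ex:counter} and is not used in the proofs.

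\section{Notation and main results}\label{s:main}

\subsection{Notation}
We write $|\cdot|$ for the Euclidean norm of vectors and matrices, $B_r$ for the closed ball of radius $r$ about $0$, and $Q_z=z+(-1,1)^d$. The space $\tilde L_q$ consists of the Borel functions with
\[
\|f\|_q:=\sup_{z\in\R^d}\|f\|_{L_q(Q_z)}<\infty .
\]
This norm is equivalent to the one in \cite{LS}, with constants depending only on $d$. We put $a=\sigma\sigma^*$ and $L=\frac12\sum a_{ij}\partial_{ij}+b\cdot\nabla$. The letters $c,C$ denote positive constants which depend only on $d$ and the integrability exponents and may change from line to line.

Throughout, $n$ is a positive integer. A statement depending on $n$ holds \emph{typically} if it holds on events $\Omega_n$ with $\sum_n\PP(\Omega_n^c)<\infty$.

\subsection{Preliminaries}
\begin{assumption}\label{ass}
There are $p,\rho\in(2d,\infty)$ with $b\in\tilde L_p$ and $\nabla\sigma\in\tilde L_\rho$, and constants $K_1,K_2>0$ with $K_1I\le a(x)\le K_2I$ for all $x$.
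\end{assumption}

Since $\|f\|_q\le C\|f\|_{q'}$ for $q\le q'$, we may replace both exponents by their minimum. So from now on $p=\rho$. We use the continuous version of $\sigma$.

By \cite[Theorem 4.5, Corollary 4.10]{LSV}, equation \eqref{sde} generates a flow and an RDS. Thus there are measure preserving time shifts $(\theta_t)_{t\in\R}$ and a version $\psi_t(x,\omega)$ of the unique solution started at $x$ at time $0$ with the following properties. It is continuous in $(t,x)$ and injective in $x$, and the maps $\phi_{s,t}(x,\omega):=\psi_{t-s}(x,\theta_s\omega)$ satisfy $\phi_{s,u}=\phi_{t,u}\circ\phi_{s,t}$ for all real $s\le t\le u$.

A (pullback) \emph{attractor} \cite{CF} is a random non-empty compact set $\mathcal A$ such that $\psi_t(\mathcal A(\omega),\omega)=\mathcal A(\theta_t\omega)$ a.s.\ for each $t\geq0$, and such that a.s.\ $\sup_{x\in B_R}\operatorname{dist}(\phi_{-t,0}(x),\mathcal A)\to0$ as $t\to\infty$ for all $R$. By \cite[Proposition 2.3]{DS}, an attractor exists if
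\begin{equation}\label{crit}
\lim_{r\to\infty}\PP\big(\phi_{-t,0}(B_R)\subset B_r\text{ for all large }t\big)=1\quad\text{for every }R>0.
\end{equation}

We also use the following standard facts.
\begin{enumerate}
\item[(F1)] \emph{It\^o's formula} \cite[Theorem 1.1(i), Lemma 4.1(iii)]{XXZZ}. A solution $X$ of \eqref{sde} a.s.\ spends no time in a given Lebesgue null set. If $u,\nabla u,\nabla^2u\in\tilde L_p$, then $\mathrm du(X_t)=Lu(X_t)\dd t+(\nabla u\,\sigma)(X_t)\dd W_t$.
\item[(F2)] \emph{The resolvent of the Laplacian} \cite[Chapter 4]{Kr}. For $1<q<\infty$, $\lambda>0$ and $f\in L_q(\R^d)$, the function $w=(\lambda-\frac12\Delta)^{-1}f$ satisfies
\[
\lambda\|w\|_{L_q}+\sqrt\lambda\|\nabla w\|_{L_q}+\|\nabla^2w\|_{L_q}\le C\|f\|_{L_q}.
\]
\item[(F3)] \emph{Sobolev functions.} Let $g$ be continuous with $\nabla g\in\tilde L_p$. Morrey's inequality gives $|g(x)-g(y)|\le C\|\nabla g\|_p\max(|x-y|^{1-d/p},|x-y|)$. Moreover, there is a Borel function $G:\R^d\to[0,\infty]$ with
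\[
|g(x)-g(y)|\le|x-y|\big(G(x)+G(y)\big)\quad(x\neq y),\qquad\|G\|_p\le C\|\nabla g\|_p .
\]
For $|x-y|\le1$ a multiple of the local maximal function of $|\nabla g|$, set to $\infty$ on a null set, will do \cite[Lemma 2.1 and its proof]{XXZZ}. Adding $C\|\nabla g\|_p$ covers $|x-y|>1$.
\item[(F4)] \emph{Kolmogorov's criterion} \cite[Theorem I.2.1]{RY}. Let $\xi$ be a continuous Banach space valued random field on a cube of side $\delta$ in $\R^d$. If $\E\|\xi(x)-\xi(y)\|^{2d}\le M|x-y|^{2d}$ for all $x,y$, then $\E\sup_{x,y}\|\xi(x)-\xi(y)\|^{2d}\le CM\delta^{2d}$.
\item[(F5)] \emph{The exponential inequality} \cite[Section IV.3]{RY}. A continuous local martingale with $M_0=0$ satisfies $\PP(\sup_{t\le T}|M_t|\ge x,\ \langle M\rangle_T\le y)\le2\e^{-x^2/(2y)}$ for $x,y>0$.
\item[(F6)] \emph{Brouwer degree.} If $t>0$ and $|\psi_s(x)|>(s/t)|y|$ whenever $|x|=r$ and $0\le s\le t$, then $y\in\psi_t(B_r)$. Indeed, $\psi_s-(s/t)y$ is a homotopy which starts at the identity and has no zero on $\partial B_r$.
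\end{enumerate}

\subsection{Main results}
Put $K=K_2/K_1$ and
\[
m=K\Big(1+\frac{\|b\|_p}{K_1}+\frac{\|\nabla\sigma\|_p}{\sqrt{K_1}}\Big),\qquad
v=\sqrt{K_1K_2}\;m^{\frac p{p-d}},\qquad
H=\sup_{x\ne y}\frac{|\sigma(x)-\sigma(y)|^2}{|x-y|}.
\]
Since $p>2d$, (F3) gives $H\le C\|\nabla\sigma\|_p(\|\nabla\sigma\|_p+\sqrt{K_2})$. Let $F(h,v)=\sqrt{hv}\,\log(2+v/h)$, extended continuously by $F(0,v)=0$.

\begin{theorem}\label{thm1}
Under Assumption \ref{ass}, every compact set $\mathcal X\subset\R^d$ satisfies
\[
\limsup_{T\to\infty}\frac1T\sup_{t\le T}\sup_{x\in\mathcal X}|\psi_t(x)|\le\kappa:=Cv\qquad\text{a.s.}
\]
\end{theorem}

\begin{remark}
As $p/(p-d)<2$, we have
\[
\kappa\le CK^{5/2}\big(K_2+\|b\|_p^2K_2K_1^{-2}+\|\nabla\sigma\|_p^2\big).
\]
The rate in \cite[Theorem 5.4]{LS} has the same form, with a factor of at least $K^{16d^3}$ in place of $K^{5/2}$. So Theorem \ref{thm1} contains that theorem.
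\end{remark}

For a decomposition $b=b_1+b_2$ and $\beta\in\R$, consider the conditions
\[
(U_\beta)\quad\liminf_{|x|\to\infty}\frac x{|x|}\cdot b_2(x)\ge\beta,\qquad\qquad
(U^\beta)\quad\limsup_{|x|\to\infty}\frac x{|x|}\cdot b_2(x)\le\beta .
\]

\begin{theorem}\label{thm2}
Let Assumption \ref{ass} hold, let $b=b_1+b_2$ with $b_1\in\tilde L_p$, and put
\begin{equation}\label{beta}
\beta_*=C\sqrt K\,m^{\frac d{p-d}}\|b_1\|_p+CF(H,v),
\end{equation}
with $C=C(d,p)$ sufficiently large. Let $0\le\gamma<|\beta|-\beta_*$.
\begin{enumerate}
\item[1.] If $\beta>\beta_*$ and $(U_\beta)$ holds, then
\[
\lim_{r\to\infty}\PP\big(B_{\gamma t}\subset\psi_t(B_r)\text{ for all }t\ge0\big)=1.
\]
\item[2.] If $\beta<-\beta_*$ and $(U^\beta)$ holds, then
\[
\lim_{r\to\infty}\PP\big(B_{\gamma t}\subset\phi_{-t,0}^{-1}(B_r)\text{ for all }t\ge0\big)=1,
\]
and the RDS has an attractor.
\end{enumerate}
\end{theorem}

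\begin{remark}
Write $x_i=\|b_i\|_p/K_1$ and $y=\|\nabla\sigma\|_p/\sqrt{K_1}$. The threshold in \cite[Theorems 6.2 and 6.3]{LS} is
\[
\beta_0=4\sqrt K\,\|b_1\|_p\big(x_1\Gamma/K+\sqrt\Gamma\big),\qquad\text{where }\Gamma\ge c\,C_{\rm Kry}(K^4+y^4+x_2^4)
\]
and $C_{\rm Kry}$ is an unspecified constant which may be enlarged. Since
\[
m^{\frac d{p-d}}\le m\le K(1+x_1+x_2+y)\le Kx_1+2(K^2+y^2+x_2^2),
\]
the first term of \eqref{beta} is at most $\beta_0$ once $C_{\rm Kry}$ is large. The second term vanishes for constant $\sigma$ and can be omitted for $d=1$ (Remark \ref{rem:d1}).
\end{remark}

Both $\beta_0$ and $\beta_*$ depend on $b_2$, so one should check that the condition $|\beta|>\beta_*$ can be met.

\begin{example}\label{ex:strong}
Fix $\sigma$ and $b_1$, and let $b_2(x)=\beta x/|x|$. As $|\beta|\to\infty$ we have $m=O(|\beta|)$, so
\[
\beta_*=O\big(|\beta|^{\frac d{p-d}}+|\beta|^{\frac p{2(p-d)}}\log|\beta|\big)=o(|\beta|),
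\]
because $p>2d$. Hence Theorem \ref{thm2} applies for all large $|\beta|$, whatever the size of $b_1$.
\end{example}

\begin{example}\label{ex:counter}
Let $d\ge2$, $b_1=0$ and
\[
\sigma(x)=\operatorname{diag}(2+\sin x_2,\dots,2+\sin x_d,\,2+\sin x_1),\qquad b_2(x)=\frac{\beta x}{\sqrt{1+|x|^2}} .
\]
Then $\beta_0=0$, and both $(U_\beta)$ and $(U^\beta)$ hold. Nevertheless, if $|\beta|$ is small and $\gamma>0$, the probabilities in part 1 (for $\beta>0$) and in part 2 (for $\beta<0$) vanish for every $r$. In the second case there is no attractor. See Appendix \ref{a:ex}. The discrepancy arises in the proof of items 6 and 7 of \cite[Lemma 6.1]{LS}, where the exponential rate of a sum is estimated by the sum of the rates instead of their maximum.
\end{example}

\section{Reduction of a ball to finitely many trajectories}\label{s:net}

In this section $\psi$ may be any continuous random field.

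\begin{lemma}\label{lem:net}
Suppose that, for some $c_1>0$ and all $n,x,y$,
\begin{equation}\label{two}
\E\sup_{t\le n}|\psi_t(x)-\psi_t(y)|^{2d}\le\e^{c_1n}|x-y|^{2d}.
\end{equation}
Then there are $\Lambda=\Lambda(c_1,d)$ and deterministic sets $D_n\subset\R^d$ of at most $\e^{\Lambda n}$ points such that, typically,
\begin{equation}\label{net}
\text{for every }x\in B_{n^2}\text{ there is }z\in D_n\text{ with }\sup_{t\le n}|\psi_t(x)-\psi_t(z)|\le1 .
\end{equation}
\end{lemma}

\begin{proof}
Cover $B_{n^2}$ by at most $(3n^2/\delta)^d$ cubes of side $\delta=\e^{-(c_1+1)n/d}$, and let $D_n$ be the set of their centres. By (F4), the image of a given cube reaches diameter $1$ by time $n$ with probability at most $C\e^{c_1n}\delta^{2d}$. So \eqref{net} fails with probability at most $Cn^{2d}\e^{c_1n}\delta^d=Cn^{2d}\e^{-n}$.
\end{proof}

\section{Rescaling and Krylov's estimate}\label{s:kry}

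Let $A=A(d,p)\ge1$ be a large constant, which will be fixed in Lemma \ref{lem:two}. Until then, no constant $c$ or $C$ depends on $A$. Put $\ell=(Am)^{-p/(p-d)}\le1$ and $\tau=\ell^2/K_1$. The flow $\ell^{-1}\phi_{\tau s,\tau t}(\ell x)$ belongs to the SDE with coefficients
\[
\hat b(x)=\ell K_1^{-1}b(\ell x),\qquad\hat\sigma(x)=K_1^{-1/2}\sigma(\ell x).
\]
We have $\|f(\ell\,\cdot)\|_p\le\ell^{-d/p}\|f\|_p$ and $\ell^{1-d/p}=1/(Am)$. Hence the new coefficients satisfy, with the hats dropped,
\begin{equation}\label{N}
I\le a\le KI,\qquad\|b\|_p+\|\nabla\sigma\|_p\le\frac1\lambda,\qquad\text{where }\lambda:=AK.
\end{equation}
It suffices to prove the two theorems under \eqref{N}, with
\begin{equation}\label{goal}
\kappa=C\sqrt K,\qquad\beta_*=C\sqrt K\|b_1\|_p+CF(H,\sqrt K).
\end{equation}
Indeed, returning to the original units multiplies the speeds $\kappa,\beta,\beta_*,\gamma$ by $K_1/\ell$, and
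\[
\frac{K_1}\ell\sqrt K=A^{\frac p{p-d}}v,\qquad\frac{K_1}\ell\hat H=H,\qquad\frac{K_1}\ell\|\hat b_1\|_p\le(Am)^{\frac d{p-d}}\|b_1\|_p .
\]
As $F$ is homogeneous of degree one, this gives the constants of Section \ref{s:main}.

\emph{We assume \eqref{N} from here to the end of Appendix \ref{a:pde}.} Lemma \ref{lem:pde} there shows that, for large $A$ and every $f\in\tilde L_p$, there is a function $u$ with
\begin{equation}\label{pde}
\lambda u-Lu=f,\qquad\sqrt\lambda\|u\|_\infty+\|\nabla u\|_\infty+\|\nabla^2u\|_q\le C\|f\|_q\quad\text{for }q\in\{p/2,p\}.
\end{equation}

\begin{lemma}\label{lem:kry}
There is $c_0=c_0(d,p)>0$ such that every Borel function $f\ge0$ with $\sqrt\lambda\|f\|_{p/2}\le c_0$ satisfies
\[
\E\exp\int_0^nf(\psi_t(x))\dd t\le2^n\qquad\text{for all }x\text{ and }n.
\]
\end{lemma}

\begin{proof}
By monotone convergence we may assume that $f$ is bounded. Take $u$ from \eqref{pde} and let $X=\psi(x)$. By (F1),
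\[
\E\int_0^1f(X_t)\dd t=u(x)-\E u(X_1)+\lambda\,\E\int_0^1u(X_t)\dd t\le3\lambda\|u\|_\infty\le Cc_0\le\tfrac12
\]
for all $x$, if $c_0$ is small. Now follow Khasminskii's argument. The Markov property gives $\E(\int_0^1f(X_t)\dd t)^k\le k!\,2^{-k}$, and summing the exponential series proves the claim for $n=1$. The Markov property at integer times extends it to all $n$.
\end{proof}

\section{Upper bound for the dispersion of sets}\label{s:disp}

\subsection{Stability estimate}
\begin{lemma}\label{lem:two}
If $A$ is large enough, then \eqref{two} holds with $c_1=c_1(d,p)$.
\end{lemma}

\begin{proof}
Solve $\lambda u-Lu=b$ componentwise by \eqref{pde}. Then $\|\nabla u\|_\infty+\|\nabla^2u\|_p\le C/\lambda\le\frac12$. The matrix $\Sigma=(I+\nabla u)\sigma$ therefore satisfies $\|\nabla\Sigma\|_p\le C\sqrt K/\lambda\le C/\sqrt\lambda$. Let $G$ be the function associated with $\Sigma$ in (F3), so that $\|G^2\|_{p/2}\le C/\lambda$.

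For $x\ne y$ put $X=\psi(x)$, $Y=\psi(y)$ and $Z=X+u(X)-Y-u(Y)$. Then $0<\frac12|X-Y|\le|Z|\le\frac32|X-Y|$, and by (F1)
\[
\mathrm dZ_t=\lambda\big(u(X_t)-u(Y_t)\big)\dd t+\big(\Sigma(X_t)-\Sigma(Y_t)\big)\dd W_t .
\]
The two coefficients are bounded by $C|Z_t|$ and $2(G(X_t)+G(Y_t))|Z_t|$, respectively. Let $\Xi_t=\int_0^t(G^2(X_s)+G^2(Y_s))\dd s$. It\^o's formula gives a continuous local martingale $M$ with $M_0=0$ and
\[
2d\log\frac{|Z_t|}{|Z_0|}\le M_t+Ct+C\Xi_t,\qquad\langle M\rangle_t\le C\Xi_t .
\]
The positive local martingale $\mathcal E=\exp(4M-8\langle M\rangle)$ satisfies $\PP(\sup_t\mathcal E_t\ge r)\le1/r$, whence $\E\sup_t\mathcal E_t^{1/2}\le2$. Since $|Z_t|^{2d}\le|Z_0|^{2d}\mathcal E_t^{1/4}\e^{Ct+C\Xi_t}$, the Cauchy--Schwarz inequality yields
\[
\E\sup_{t\le n}|Z_t|^{2d}\le\sqrt2\,|Z_0|^{2d}\,\e^{Cn}\big(\E\,\e^{2C\Xi_n}\big)^{1/2}.
\]
The quantity $\sqrt\lambda\|G^2\|_{p/2}$ is at most a constant times $A^{-1/2}$. We now fix $A$ so large that Lemma \ref{lem:kry} applies to $4CG^2$. By Cauchy--Schwarz again, $\E\,\e^{2C\Xi_n}\le2^n$.
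\end{proof}

\subsection{Linear expansion rate}
From now on $D_n$ and $\Lambda=\Lambda(d,p)$ are those of Lemma \ref{lem:net}.

\begin{lemma}\label{lem:one}
Let $f\in\tilde L_p$. Typically, all trajectories $X=\psi(z)$ with $z\in D_n$ satisfy
\[
\int_0^n|f(X_t)|\dd t\le C\sqrt K\|f\|_p\,n,\qquad
S_n(X):=\sum_{k=0}^{n-1}\sup_{k\le t\le k+1}|X_t-X_k|\le C\sqrt K\,n .
\]
\end{lemma}

\begin{proof}
If $\E\,\e^{\xi_n(z)}\le\e^{Cn}$ for all $z$, then typically $\max_{z\in D_n}\xi_n(z)\le(C+\Lambda+1)n$, by Markov's inequality and a union bound. So the first bound follows from Lemma \ref{lem:kry}, applied to $c_0|f|/(\sqrt\lambda\|f\|_{p/2})$. With $f=b$, it controls the contribution of the drift to $S_n(X)$.

The noise contributes at most $\sqrt K\sum_{k<n}Y_k$, where $Y_k=K^{-1/2}\sup_{k\le t\le k+1}|\int_k^t\sigma(X_s)\dd W_s|$. By (F5), applied to each coordinate, $\E\,\e^{Y_0}\le C$ for every starting point. The Markov property gives $\E\exp\sum_{k<n}Y_k\le C^n$, and we conclude as before.
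\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
We have $\sup_{t\le n}|X_t-X_0|\le S_n(X)$. By \eqref{net} and Lemma \ref{lem:one}, there is therefore $\kappa=C\sqrt K$ such that, typically,
\begin{equation}\label{speed}
|\psi_t(x)-x|\le\kappa n\qquad\text{for all }|x|\le n^2,\ 0\le t\le n.
\end{equation}
By the Borel--Cantelli lemma, this holds a.s.\ for all large $n$.
\end{proof}

\section{Expansion of large balls and existence of random attractors}\label{s:attr}

A direct union bound estimates the effect of the noise on the radial motion by $C\sqrt K\,n$. This would give a threshold of order $v$, which is too large for Example \ref{ex:strong}. We do better by comparing the stochastic integral with its Riemann sums, which can be bounded for all trajectories at once.

\begin{lemma}\label{lem:noise}
Let $h>0$, and let $g:\R^d\to\R^d$ satisfy $|g|^2\le K$ and $|g(x)-g(y)|^2\le h|x-y|$ for all $x,y$. Typically, all $X=\psi(z)$ with $z\in D_n$ satisfy
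\[
\sup_{t\le n}\Big|\int_0^tg(X_s)\cdot\mathrm dW_s\Big|\le CF(h,\sqrt K)\,n .
\]
\end{lemma}

\begin{proof}
Call the integral $I_t$. Let $I^j_t$ be the same integral with $X_s$ replaced by $X_{k2^j}$ for $k2^j\le s<(k+1)2^j$. Put $\mu=(h\sqrt K)^{1/2}$ and $J=\lceil\log_2(2+\sqrt K/h)\rceil$. It suffices to bound each of the $J+2$ terms in
\[
I=(I-I^0)+\sum_{j=0}^{J-1}(I^j-I^{j+1})+I^J
\]
by $C\mu n$ on $[0,n]$. By Lemma \ref{lem:one}, typically $hS_n(X)\le C\mu^2n$ for all $z\in D_n$.

The first term has quadratic variation at most $hS_n(X)$. By (F5), the probability that $hS_n(X)\le C\mu^2n$ and $\sup_{t\le n}|I_t-I^0_t|\ge C'\mu n$ is at most $2\e^{-(\Lambda+1)n}$, if $C'=C'(d,p)$ is large. Now sum over $D_n$.

For the other terms let $w_{j,k}=\sup_{0\le s\le2^j}|W_{k2^j+s}-W_{k2^j}|$. For fixed $j$ the variables $w_{j,k}^2$ are i.i.d., have all moments, and have mean at most $4d\,2^j$ by Doob's inequality. By the fourth moment bound in the law of large numbers, typically $\sum_kw_{j,k}^2\le5dn$ for all $j\le J$. Here and below $k$ runs over the integers with $0\le k2^j<n$. The Cauchy--Schwarz inequality gives, for $t\le n$ and $n\ge2^J$,
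\begin{align*}
|I^j_t-I^{j+1}_t|&\le\sum_{k\text{ odd}}\big|g(X_{k2^j})-g(X_{(k-1)2^j})\big|\,w_{j,k}\le\big(hS_n(X)\big)^{1/2}(5dn)^{1/2}\le C\mu n,\\
|I^J_t|&\le\sqrt K\sum_kw_{J,k}\le\big(2Kn2^{-J}\big)^{1/2}(5dn)^{1/2}\le C\mu n .\qedhere
\end{align*}
\end{proof}

\begin{proposition}\label{prop}
Assume $(U_\beta)$ or $(U^\beta)$, let $\beta_*$ be as in \eqref{goal}, and let $\eta>0$. There are $r_0>R>0$ such that, with $V(x)=\sqrt{R^2+|x|^2}$, the following holds typically. Whenever $|x|\le n^2$, $0\le s\le t\le n$ and $V(\psi_u(x))\ge r_0$ for all $u\in[s,t]$, we have
\begin{align}
V(\psi_t(x))-V(\psi_s(x))&\ge(\beta-\eta)(t-s)-(\beta_*+\eta)n&&\text{under }(U_\beta),\label{low}\\
V(\psi_t(x))-V(\psi_s(x))&\le(\beta+\eta)(t-s)+(\beta_*+\eta)n&&\text{under }(U^\beta).\label{up}
\end{align}
\end{proposition}

\begin{proof}
We have $|\nabla V|\le1$ and $0\le\nabla^2V\le I/R$. Hence $g=\sigma^*\nabla V$ satisfies the hypotheses of Lemma \ref{lem:noise} with $h=2H+4K/R$. Apply It\^o's formula, Lemma \ref{lem:one} with $f=b_1$, and Lemma \ref{lem:noise}. Typically, for all $X=\psi(z)$ with $z\in D_n$ and all $s\le t\le n$,
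\begin{equation}\label{ito}
\Big|V(X_t)-V(X_s)-\int_s^t(b_2\cdot\nabla V)(X_u)\dd u\Big|
\le\Big(C\sqrt K\|b_1\|_p+\frac{dK}{2R}+CF(h,\sqrt K)\Big)n .
\end{equation}
As $R\to\infty$, $F(h,\sqrt K)$ tends to $F(2H,\sqrt K)\le\sqrt2F(H,\sqrt K)$. So we can fix $R$ such that the right side is at most $(\beta_*+\eta/2)n$.

Since $\nabla V(y)=y/V(y)$ and $V(y)/|y|\to1$ at infinity, there is $r_0>R$ such that on $\{V\ge r_0-1\}$ we have $b_2\cdot\nabla V\ge\beta-\eta$ under $(U_\beta)$ and $b_2\cdot\nabla V\le\beta+\eta$ under $(U^\beta)$. Given $x$, choose $z$ by \eqref{net}. The trajectory of $z$ lies in this region during $[s,t]$, and we apply \eqref{ito} to it. Passing from $z$ back to $x$ costs at most $2$, which is less than $\eta n/2$ for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Choose $\eta>0$ with $\gamma+\beta_*+2\eta\le|\beta|$. Let $\Omega_n$ be events with $\sum\PP(\Omega_n^c)<\infty$ on which \eqref{speed} and the conclusion of Proposition \ref{prop} hold. The shifts preserve $\PP$. By the Borel--Cantelli lemma, for almost every $\omega$ there is thus an integer $n_0\ge1$ such that
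\[
\omega\in\Omega_n,\qquad\theta_{-n}\omega\in\Omega_n,\qquad n^2-\kappa n>r_0+\gamma n\qquad\text{for all }n\ge n_0 .
\]
Fix such an $\omega$. The events in the theorem increase with $r$, so it suffices to show that $\omega$ belongs to them for some $r$.

\emph{Part 1.} Let $r>\max(r_0,n_0^2)$ and $|x|=r$. Suppose that $V(\psi_t(x))=r_0+\gamma t$ for some $t$, and take the first such $t$. Then \eqref{low}, with $s=0$ and $n=\lceil t+\sqrt r\,\rceil$, gives
\[
r_0+\gamma t\ge r+(\beta-\eta)t-(\beta_*+\eta)(t+\sqrt r+1)\ge\gamma t+r-(\beta_*+\eta)(\sqrt r+1).
\]
This is false for large $r$. For such $r$ we conclude that $|\psi_t(x)|\ge V(\psi_t(x))-R>\gamma t$ for all $|x|=r$ and $t\ge0$. By (F6), $B_{\gamma t}\subset\psi_t(B_r)$ for all $t\ge0$.

\emph{Part 2.} Let $t\ge0$ and $|x|\le\gamma t$, and put $y_s=\phi_{-t,-s}(x)$ for $0\le s\le t$. We must bound $|y_0|$ uniformly in $t$ and $x$. Since $V(y_t)\le r_0+\gamma t$, there is a smallest $s$ with $V(y_s)\le r_0+\gamma s$. If $s=0$, then $|y_0|\le r_0$. Otherwise $V(y_u)\ge r_0$ for all $u\in[0,s]$, and we put $n=n_0+\lceil s\rceil$.

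By \eqref{speed} for $\theta_{-n}\omega$, the trajectories which start on $\partial B_{n^2}$ at time $-n$ stay outside $B_{r_0+\gamma n}$ until time $0$. This ball contains $y_s$. So (F6) shows that $y_s=\phi_{-n,-s}(x')$ for some $x'\in B_{n^2}$. We may therefore apply \eqref{up} for $\theta_{-n}\omega$ to $x'$ and the interval $[n-s,n]$:
\[
|y_0|\le V(y_0)\le r_0+\gamma s+(\beta+\eta)s+(\beta_*+\eta)(s+n_0+1)\le r_0+(\beta_*+\eta)(n_0+1).
\]
This is the required bound. Taking any admissible $\gamma>0$ gives \eqref{crit}, and hence an attractor.
\end{proof}

\begin{remark}\label{rem:d1}
For $d=1$ the term containing $F$ can be omitted. Use as reference trajectories the $O(n^3)$ paths $Y_t=\phi_{k,t}(z)$, $k\le t\le n$, with integers $0\le k<n$ and $|z|\le2n^2$. By Lemma \ref{lem:kry} and (F5), outside an event of exponentially small probability each of them satisfies $\sup_{k\le t\le k+1}|Y_t-z|\le\eta n$, as well as \eqref{ito} with right side $(C\sqrt K\|b_1\|_p+\eta/2)n$. So, typically, \eqref{low} or \eqref{up} holds for all of them with $\beta_*=C\sqrt K\|b_1\|_p$. This suffices for part 1, where $r$ may be an integer.

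For part 2, let $X=\psi(x)$ and $s<t$ be as in Proposition \ref{prop}. Then $X$ has constant sign on $[s,t]$, say positive. Take $k=\lfloor s\rfloor$ and $z=\lceil X_s+\eta n\rceil$; by \eqref{speed}, $z\le 2n^2$ for large $n$. Then $X_s\le Y_s\le X_s+2\eta n+1$, and $X\le Y$ on $[s,t]$ because the flow preserves order. Hence $X$ satisfies \eqref{up} with $3\eta$ in place of $\eta$, which is enough.
\end{remark}

\appendix
\section{Bounds for the elliptic equation}\label{a:pde}

\begin{lemma}\label{lem:pde}
Assume \eqref{N} with $A\ge A_0(d,p)$. For every $f\in\tilde L_p$ there is $u\in W^{2,p}_{\rm loc}$ which satisfies \eqref{pde}, with $C$ independent of $A$.
\end{lemma}

\begin{proof}
Let $q\in\{p/2,p\}$ and $N(w)=\lambda\|w\|_q+\sqrt\lambda\|\nabla w\|_q+\|\nabla^2w\|_q$. Since $q>d$ and $\lambda\ge1$, Sobolev's embedding gives
\begin{equation}\label{sob}
\sqrt\lambda\|w\|_\infty+\|\nabla w\|_\infty\le CN(w).
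\end{equation}
We freeze the coefficients. For $z\in\Z^d$ let $L_z=\frac12\sum a_{ij}(z)\partial_{ij}$ and $w_z=(\lambda-L_z)^{-1}(f\mathbf 1_{Q_z})$. The substitution $x=\sigma(z)y$ turns $L_z$ into $\frac12\Delta$, and its Jacobian appears on both sides of (F2). As $a(z)\ge I$, we obtain
\[
N(w_z)\le\lambda\|w_z\|_q+\sqrt\lambda\|\sigma(z)^*\nabla w_z\|_q+\|\sigma(z)^*\nabla^2w_z\,\sigma(z)\|_q\le C\|f\|_q .
\]
Take a smooth partition of unity $\zeta_z=\zeta(\cdot-z)$, $z\in\Z^d$, with $\zeta_z$ supported in $Q_z$, and put $\mathcal Pf=\sum_z\zeta_zw_z$. The cubes have bounded overlap, so $N(\mathcal Pf)\le C\|f\|_q$. The product rule gives $(\lambda-L)\mathcal Pf=f-\mathcal Rf$, where
\[
\mathcal Rf=\sum_z\Big[(L-L_z)(\zeta_zw_z)+\sigma(z)^*\nabla\zeta_z\cdot\sigma(z)^*\nabla w_z+w_zL_z\zeta_z\Big].
\]
By (F3) and \eqref{N}, $|a-a(z)|\le C\sqrt K/\lambda$ on $Q_z$ and $\|b\|_q\le C/\lambda$. Using \eqref{sob} for the term containing $b$, we find
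\[
\|\mathcal Rf\|_q\le C\Big(\frac{\sqrt K}\lambda+\sqrt{\frac K\lambda}+\frac K\lambda\Big)\|f\|_q\le\frac C{\sqrt A}\|f\|_q\le\frac12\|f\|_q
\]
for large $A$. The linear operators $\mathcal P$ and $\mathcal R$ do not depend on $q$. Hence $u=\mathcal P\sum_{k\ge0}\mathcal R^kf$ solves $\lambda u-Lu=f$ and satisfies $N(u)\le C\|f\|_q$ for both values of $q$. Now apply \eqref{sob}.
\end{proof}

\section{A weak radial drift is not enough}\label{a:ex}

We verify Example \ref{ex:counter}. Indices are taken modulo $d$, and $e_1,\dots,e_d$ is the standard basis. The columns $\sigma_i=(2+\sin x_{i+1})e_i$ satisfy $(\sigma_i\cdot\nabla)\sigma_i=0$, so the It\^o and Stratonovich equations coincide. The coefficients are smooth and bounded with bounded derivatives. Hence $\phi$ is a flow of homeomorphisms with independent increments, and its inverse solves the time-reversed Stratonovich equation \cite[Chapter 4]{Ku}. In particular, $(\phi_{-t,0}^{-1})_{t\ge0}$ for the parameter $-\beta$ has the law of $(\psi_t)_{t\ge0}$ for the parameter $\beta$. All claims of the example therefore follow from the next statement.

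\begin{proposition}
For small $\beta>0$ there is $R_0$ such that, for every $r$, almost surely $B_{R_0}\not\subset\psi_n(B_r)$ for infinitely many $n$.
\end{proposition}

\begin{proof}
\emph{Step 1.} We show that there is $c>0$ such that, for small $\beta$,
\begin{equation}\label{gain}
\E\min\big(\nu\cdot\psi_1(x),\,\nu\cdot\psi_1(y)\big)\le\nu\cdot x-2c\qquad\text{whenever }|x-y|=|\nu|=1 .
\end{equation}
First let $\beta=0$. The flow of $\sigma_i$ is a shear. Run for a time $s\in\R$, it replaces $x_i,y_i$ by $x_i+s\alpha$, $y_i+s\alpha'$, where $\alpha=2+\sin x_{i+1}$ and $\alpha'=2+\sin y_{i+1}$, and it fixes the other coordinates. Call $i$ \emph{good} if $\sin x_i\ne\sin y_i$. Some $s$ makes $i$ good, unless $\alpha=\alpha'$ and $x_i-y_i\in2\pi\Z$. As $|x-y|=1$, we can make one index $j$ good, and then $j-1,j-2,\dots$ in turn, until all are good. A last shear in a direction $i$ with $\nu_i\ne0$ then gives $\nu\cdot(x-y)$ any prescribed value.

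By the support theorem \cite{SV}, every pair reached by finitely many shears lies in the support of the law of $(\psi_1(x),\psi_1(y))$. Hence $\E\big(\nu\cdot(\psi_1(x)-\psi_1(y))\big)_+>0$. This expectation is continuous in $(x,y,\nu)$ and invariant under common translations of $x$ and $y$ by $2\pi\Z^d$. By compactness it is bounded below by some $3c>0$. Since $\E\psi_1(x)=x$, we get \eqref{gain} with $3c$ in place of $2c$. By Gronwall's lemma, a drift bounded by $\beta$ changes $\psi_1(x)$ by at most $C\beta$ in $L_2(\PP)$, uniformly in $x$. This proves \eqref{gain}.

\emph{Step 2.} Let $(\mathcal F_t)$ be the filtration of $W$. The set $\psi_n(\{|x|\ge r+1\})$ is closed, connected, unbounded and disjoint from $\psi_n(B_r)$. Let $\Delta_n$ be its distance from $0$. If $\Delta_n>0$, choose in it, $\mathcal F_n$-measurably, points $x$ and $y$ with $|x|=\Delta_n$ and $|x-y|=1$, and put $\nu=x/|x|$. Every $w\in\R^d$ satisfies $|w|\le\nu\cdot w+|w-x|^2/(2|x|)$. Applying this to $\phi_{n,n+1}(x)$ and $\phi_{n,n+1}(y)$ and using \eqref{gain}, we obtain
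\[
\E[\Delta_{n+1}\mid\mathcal F_n]\le\Delta_n-2c+C/\Delta_n\le\Delta_n-c\qquad\text{on }\{\Delta_n\ge R_0\},\quad R_0:=C/c .
\]
Since $\Delta_n$ is non-negative and integrable, optional stopping shows that after each integer time it falls below $R_0$ in finite expected time. So almost surely $\Delta_n<R_0$ for infinitely many $n$.
\end{proof}

\end{document}
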